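\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\GeV}{\ {\rm GeV}}
\newcommand{\fm}{\ {\rm fm}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bb}{\mathbf b}
\newcommand{\bs}{\boldsymbol\sigma}

\begin{document}
\title{Lorentz and CPT Tests with Virtual Leptons in QED}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lepton loops in the QED sector of the standard-model extension are used
to turn experiments with ordinary matter into CPT tests for muons and
taus. Barring cancellations against other sectors, published $^3$He and
torsion-pendulum data bound the equatorial components of the muon
coefficient $b$ near $10^{-26}$ GeV, three orders of magnitude below the
direct limits. The tau bound improves by more than ten orders of magnitude.
\end{abstract}

\section*{Introduction}

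No departure from Lorentz or CPT symmetry has been confirmed, but the
precision of the tests varies greatly from one particle to another.
The standard-model extension (SME) \cite{ck} describes the simplest
CPT-violating spin coupling of a species $w$ by a constant axial vector
$b^w_\nu$. Experiments with electrons and neutrons reach $10^{-31}$ GeV
\cite{heckel} and $10^{-33}$ GeV \cite{brown,tables}. Those with unstable
leptons are far behind.

In his survey of QED tests, Bluhm \cite{bluhm} estimated that muonium
spectroscopy could reach $5\times10^{-22}$ GeV, and he pointed to muon
$g-2$ experiments as a second probe \cite{bkl}. Both tests have since been
performed. Let $X,Y,Z$ be the Sun-centered equatorial axes, and write
$b_\perp=(b_X^2+b_Y^2)^{1/2}$. With other coefficients set to zero,
muonium \cite{hughes} and the Brookhaven storage ring \cite{bnl} give,
respectively and at one standard deviation,
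\beq
b^\mu_\perp\le 2\times10^{-23}\GeV ,\qquad
b^\mu_Z=-(1.0\pm1.1)\times10^{-23}\GeV .
\label{old}
\eeq
For the tau, the stability of cosmic rays gives \cite{enp}
\beq
|b^\tau|\lesssim10^{-10}\GeV .
\label{oldtau}
\eeq
These are the sharpest published limits known to us.

The purpose of this work is to improve on Eqs.\ (\ref{old}) and
(\ref{oldtau}) by using virtual leptons. We derive the neutron-proton
potential generated by a lepton loop. In the principal $S$ state of $^3$He,
we show that its effect is bounded from below in terms of the nuclear
Coulomb energy, whatever the radial wave function. Existing
comagnetometer data then give
\beq
b^\mu_\perp\lesssim2\times10^{-26}\GeV ,
\label{main}
\eeq
with no dependence on an ultraviolet cutoff. A second calculation, which
needs a cutoff but no nuclear physics, converts torsion-pendulum data into
bounds on all components of $b^\mu_\nu$ and $b^\tau_\nu$.

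The closest earlier work is by Ema, Gao, and Pospelov \cite{egp}, who
studied a terrestrial force on the muon spin. Following Flambaum, Lambert,
and Pospelov \cite{flp}, they coupled a muon loop to the internal fields of
nuclei. They used a contact approximation and compared pairs of Hg and Xe
isotopes, where strong cancellations occur. They also gave the leading
logarithm of the induced electron and quark couplings, which is familiar
from axion physics \cite{alp}. Their best limit corresponds to
$3\times10^{-24}$ GeV for a vertical $\bb^\mu$, and they stress its large
uncertainty. The two transfer mechanisms are therefore known. What is new
here is the finite-range treatment of $^3$He, the inequality and selection
rule that control it, and the resulting SME bounds.

\section*{Standard-Model Extension}

The part of the SME that we need is
\beq
{\cal L}=-\tfrac14F_{\kappa\lambda}F^{\kappa\lambda}
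+\sum_w\bar\psi_w\left(i\gamma^\nu D_\nu-m_w
-b^w_\nu\gamma_5\gamma^\nu\right)\psi_w .
\eeq
We use $\hbar=c=1$, $e^2=4\pi\alpha$, signature $(+,-,-,-)$, and
$\epsilon^{0123}=-1$. The letters $\mu$ and $\tau$ always label species.
A particle at rest has spin energy $-\bb^w\cdot\bs$, where
$\bb=(b_1,b_2,b_3)$. When the CPT-even coefficients $d$ and $H$ are
included, $b_J$ is replaced by
$\tilde b_J=b_J-md_{J0}-\frac12\epsilon_{JKL}H_{KL}$ \cite{kl}.
We work to first order in these coefficients.

Any experiment measures a combination of coefficients, and sensitivities
are customarily quoted with only one of them nonzero \cite{tables}.
Since loops mix the sectors, this convention has two natural readings.
\begin{itemize}
\item[(A)] In the lagrangian defined with a cutoff $\Lambda\ge10$ GeV,
only the heavy lepton under study has a nonzero fermion coefficient.
\item[(B)] The measured coefficients of free electrons, protons, and
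neutrons vanish, and there is no independent Lorentz violation in the
nuclear force.
\end{itemize}
In case (B), every loop correction to a single light particle has been
cancelled by a counterterm. We obtain bounds in both cases.

\section*{TESTS IN ATOMIC SYSTEMS}

Atoms feel a lepton $\ell$ of mass $m$ through its effect on the photon.
This effect is known \cite{jk}, and we recall it to fix the normalization.
Put $\theta=b^\ell_\nu x^\nu$ and
$j_5^\nu=\bar\psi\gamma^\nu\gamma_5\psi$. Up to a total derivative the
CPT-violating term is $-\theta\,\partial_\nu j_5^\nu$, and \cite{adler}
\beq
\partial_\nu j_5^\nu=2im\bar\psi\gamma_5\psi+\frac{\alpha}{4\pi}
\epsilon^{\kappa\lambda\rho\sigma}F_{\kappa\lambda}F_{\rho\sigma}.
\eeq
For photons of momenta $k_1$ and $k_2$, the convergent triangle graph of
the first term equals $-J$ times the second term, where
\beq
J=\int_0^1\!dx\int_0^{1-x}\!dy\,
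\frac{2m^2}{m^2-xy(k_1+k_2)^2-(1-x-y)(xk_1^2+yk_2^2)} .
\eeq
Because $\theta$ is linear in position, only the first order in $k_1+k_2$
contributes, and $\epsilon FF$ already supplies it. We may thus set
$k_2=-k_1$ and $k_1^2=-Q^2$ in $J$. An integration by parts gives
\beq
{\cal L}_{\rm eff}=\frac{\alpha}{\pi}\,\epsilon^{\kappa\lambda\rho\sigma}
b^\ell_\kappa A_\lambda\, f_\ell(\Box)\,\partial_\rho A_\sigma ,
\label{leff}
\eeq
\beq
f_\ell(Q^2)=1-J=\int_0^1dx\,\frac{Q^2}{Q^2+M^2},\qquad
M=\frac{m}{\sqrt{x(1-x)}} .
\label{f}
\eeq
The function $f_\ell$ rises from 0 to 1.\footnote{At small momentum
$f_\ell\simeq Q^2/6m^2$. This agrees with Ref.\ \cite{jk} and is twice the
value implied by Eq.\ (10) of the August 2023 preprint of Ref.\ \cite{egp}.}

A different regulator can add a constant to $f_\ell$ \cite{jk}. That
constant is observable only in its sum with the photon coefficient
$k_{AF}$, and cosmic birefringence limits the sum to about $10^{-42}$ GeV
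\cite{cfj,tables}. We therefore drop it in both cases.

The other muon coefficients considered in Ref.\ \cite{bluhm} do not
contribute at this order. The operators multiplying $a$, $d$, and $H$ are
odd under C, so their two-photon loops vanish. The observable, symmetric
part of $c$ cannot split the levels of a spin-$\frac12$ system at rest,
by parity and rotational covariance.

\subsection*{Clock-Comparison Experiments}

The K-$^3$He comagnetometer of Brown {\it et al.}\ \cite{brown} searches for
an energy $-\bb^{\rm He}\cdot\bs$ of the helium nucleus. The result is
quoted as $\tilde b^n_\perp<3.7\times10^{-33}$ GeV at 68\% confidence, using
a neutron polarization of 0.87. The measured bound is therefore
\beq
b^{\rm He}_\perp<3.2\times10^{-33}\GeV .
\label{he}
\eeq
Energy shifts in potassium enter with a weight of order $10^{-3}$, the
ratio of the magnetic moments, and can be ignored.

For static fields, Eq.\ (\ref{leff}) gives the perturbation
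\beq
\delta H=\frac{2\alpha}{\pi}\int d^3x\;
A_0\,f_\ell(-\nabla^2)\,\bb^\ell\cdot\mathbf B .
\label{dh}
\eeq
Terms in which one nucleon supplies both fields belong to the measured
coefficient of that nucleon. Terms involving two different nucleons cannot
be absorbed in this way, and they are finite. They depend on the
correlation of charge and magnetization that also governs nuclear
corrections to hyperfine structure \cite{fp}.

We evaluate these terms with three standard approximations.
\begin{itemize}
\item[(i)] The nucleons are nonrelativistic, with static one-body charges
and currents. The charge density of the neutron is neglected.
\item[(ii)] The proton charge and neutron magnetization have a common
nonnegative spherical profile, with form factor $G(Q^2)$ and $G(0)=1$.
\item[(iii)] The nucleus is in its principal $S$ state. The spatial wave
function is rotationally invariant and symmetric in the three nucleons, but
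otherwise arbitrary. The protons then form a spin singlet.
\end{itemize}

In momentum space a proton produces $A_0=eG/Q^2$. The neutron produces
$\mathbf B=(e\kappa_nG/2m_p)[\bs_n-\hat{\mathbf Q}(\hat{\mathbf Q}\cdot\bs_n)]$,
with $\kappa_n=-1.913$. At separation $\mathbf r$, Eq.\ (\ref{dh}) becomes
\beq
V(\mathbf r)=\frac{4\alpha^2\kappa_n}{m_p}\int\frac{d^3Q}{(2\pi)^3}\,
e^{i\mathbf Q\cdot\mathbf r}\,\frac{f_\ell\,G^2}{Q^2}
\left[\bs_n\cdot\bb^\ell
-(\hat{\mathbf Q}\cdot\bs_n)(\hat{\mathbf Q}\cdot\bb^\ell)\right].
\label{v}
\eeq
The corresponding proton-proton term is linear in the total proton spin
$\bs_1+\bs_2$, which annihilates the singlet. The convection currents give
$\bb^\ell$ dotted into an orbital vector, whose average vanishes in an $S$
state. Only the two neutron-proton pairs remain.

The distribution of $\mathbf r$ is isotropic, so the bracket in
Eq.\ (\ref{v}) averages to $\frac23\bs_n\cdot\bb^\ell$. By Eq.\ (\ref{f}),
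the Fourier transform of $4\pi f_\ell/Q^2$ is a positive sum of Yukawa
functions,
\beq
U_\ell(R)=\int_0^1dx\,\frac{e^{-MR}}{R}.
\eeq
The factor $G^2$ replaces $r$ by the distance $R$ between an element of
proton charge and an element of neutron magnetization. By (ii), $R$ has a
true probability distribution, and we denote its averages by
$\av{\cdots}$. Adding the two pairs to the one-body terms of
Ref.\ \cite{brown} gives
\beq
b^{\rm He}_J=0.87\,\tilde b^n_J-0.054\,\tilde b^p_J
+\sum_\ell\eta_\ell\,b^\ell_J ,
\label{bhe}
\eeq
\beq
\eta_\ell=\frac{4\alpha^2|\kappa_n|}{3\pi m_p}\av{U_\ell}
=(9.09\times10^{-6}\fm)\,\av{U_\ell}.
\label{eta}
\eeq

An upper bound on $b^\ell$ requires only a lower bound on $\eta_\ell$.
Define $R_C=1/\av{R^{-1}}$ and reweight the distribution by $R_C/R$. The
new distribution is normalized, and its mean value of $R$ is $R_C$.
Jensen's inequality for the convex function $e^{-MR}$ therefore gives
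$R_C\av{e^{-MR}/R}\ge e^{-MR_C}$. Integrating over $x$, we find
\beq
\av{U_\ell}\ge U_\ell(R_C).
\label{jensen}
\eeq
By (ii) and (iii), $R$ has the same distribution as the distance between
charge elements of the two protons. Hence $\alpha/R_C$ is simply the
Coulomb energy $E_C$ of $^3$He.

To bound $U_\ell(R_C)$, put $z=2mR_C$, $x=\frac12(1+\tanh t)$, and
$u=\sinh(t/2)$. Using $1+y\le e^y$ in the denominator,
\beq
R_CU_\ell(R_C)=2e^{-z}\int_0^\infty
\frac{e^{-2zu^2}\,du}{(1+2u^2)^2\sqrt{1+u^2}}
\ge e^{-z}\sqrt{\frac{\pi}{2z+9/2}} .
\eeq
Thus, for every radial wave function,
\beq
\eta_\ell\ge\frac{4\alpha|\kappa_n|}{3\pi}\,\frac{E_C}{m_p}\,
e^{-z}\sqrt{\frac{\pi}{2z+9/2}},\qquad z=\frac{2\alpha m}{E_C}.
\label{ineq}
\eeq

The measured $^3$H-$^3$He binding difference is 764 keV. Three-body
calculations attribute 648 keV of it to the Coulomb interaction of extended
nucleons, including small higher-order terms \cite{nogga}. This corresponds
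to $1/R_C=0.45\fm^{-1}$. To allow for those terms we use
$1/R_C\ge0.43\fm^{-1}$. For the muon this gives $z<2.5$ and
\beq
\eta_\mu\ge1.8\times10^{-7}.
\eeq
In case (B), Eqs.\ (\ref{he}) and (\ref{bhe}) now give the bound
(\ref{main}).

For the tau, Eq.\ (\ref{ineq}) is exponentially weak, and the nucleon size
must be used explicitly. Take the usual dipole form
$G=(1+Q^2/\lambda^2)^{-2}$ with $\lambda=4.27\fm^{-1}$. The transform of
$G^2$ is the decreasing density
\beq
\rho(r)=\frac{\lambda^3}{192\pi}
\left(3+3\lambda r+\lambda^2r^2\right)e^{-\lambda r}.
\eeq
At fixed $r$, the average of $1/R$ is the electrostatic potential of
$\rho$. It exceeds neither $1/r$ nor its central value
$5\lambda/16<1.34\fm^{-1}$. If $P$ is the probability that $r<2.5$ fm, then
$0.43\le1.34P+0.40(1-P)$, so $P>0.031$. Also,
$\rho(|\mathbf r+\mathbf s|)\ge\rho(r)e^{-\lambda s}$. Together with
$M\ge2m$ and $\int_0^1dx/M^2=1/6m^2$, this implies
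\beq
\int d^3s\,U_\ell(s)\,\rho(|\mathbf r+\mathbf s|)
\ge\int_0^1dx\,\frac{4\pi\rho(r)}{(M+\lambda)^2}
\ge\frac{2\pi\rho(r)}{3(m+\lambda/2)^2}.
\eeq
Since $\rho(2.5\fm)>4.4\times10^{-4}\fm^{-3}$, we obtain
$\eta_\tau\ge2.0\times10^{-12}$. In case (B) this crude inequality is
enough to give
\beq
b^\tau_\perp\lesssim2\times10^{-21}\GeV .
\label{taub}
\eeq

The largest component omitted in (iii) is the $D$ state, with probability
9\% \cite{nogga}. The tensor part of Eq.\ (\ref{v}) falls only as $r^{-3}$,
so $S$-$D$ interference might be expected to matter. In fact it vanishes.
Under (i), each two-nucleon term either is independent of the proton spins
or is linear in $\bs_1+\bs_2$. All of them commute with $(\bs_1+\bs_2)^2$.
The protons form a singlet in the principal $S$ state, whereas the $D$ state
has total spin $\frac32$ and requires a triplet. The $D$ state therefore
enters only through the square of its amplitude.

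We have not calculated this remaining correction, nor those from the
mixed-symmetry $S$ state, exchange currents, and relativity. As a guide to
their size, the same approximations give a $^3$He magnetic moment of
$-1.91$ nuclear magnetons, against the observed $-2.13$. The inequalities
above hold within the stated approximations, and we quote the resulting
bounds to one digit.

\subsection*{Spin-Polarized Matter}

A torsion pendulum with aligned spins measures $\tilde b^e_J$ \cite{bk}.
Heckel {\it et al.}\ \cite{heckel} report the $1\sigma$ limits
\beq
\begin{gathered}
|\tilde b^e_{X,Y}|\le1.5\times10^{-31}\GeV,\qquad
|\tilde b^e_Z|\le4.4\times10^{-30}\GeV,\\
|b^e_{\rm CMB}|\le1.2\times10^{-28}\GeV .
\end{gathered}
\label{pend}
\eeq
The last is their limit on the coefficient of $\bs\cdot\mathbf v$, where
$\mathbf v$ is the velocity relative to the microwave background. It applies
to a vector $b_\nu$ having only a time component in that frame.

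The lepton loop enters through the electron self-energy. Equation
(\ref{leff}) adds to the photon propagator the term
\beq
\delta D^{\kappa\lambda}(k)=\frac{2\alpha}{\pi}\,
\frac{f_\ell(-k^2)}{k^4}\,
\epsilon^{\kappa\lambda\rho\sigma}b^\ell_\rho k_\sigma .
\eeq
This induces $\delta{\cal L}=-\bar\psi_e\Sigma\psi_e$, with
\beq
\Sigma=e^2\int\frac{d^4k}{(2\pi)^4}\,
\frac{\gamma_\kappa[\gamma\cdot(p-k)+m_e]\gamma_\lambda}
{(p-k)^2-m_e^2}\,\delta D^{\kappa\lambda}(k).
\eeq
Between on-shell spinors of momentum $p$, the part
$\gamma_\kappa(\gamma\cdot p+m_e)\gamma_\lambda$ is proportional to
$p_\kappa p_\lambda$ and drops out. The part of
$\gamma_\kappa\gamma_\rho\gamma_\lambda$ antisymmetric in $\kappa,\lambda$
is $i\epsilon_{\kappa\rho\lambda\nu}\gamma_5\gamma^\nu$. Contracting the two
$\epsilon$ tensors gives
\beq
\Sigma=16i\alpha^2\,\gamma_5\gamma^\nu\int\frac{d^4k}{(2\pi)^4}\,
\frac{f_\ell(-k^2)}{k^4}\,
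\frac{k^2b^\ell_\nu-(b^\ell\cdot k)k_\nu}{k^2-2p\cdot k}.
\eeq
In the electron rest frame only spatial $\nu$ contribute. We symmetrize in
$k\to-k$, rotate to $k_0=iQ\cos\chi$, and integrate over $Q<\Lambda$. Higher
momenta are included in the lagrangian coefficient $b^e_\nu(\Lambda)$.
The result holds in the rest frame for any $p$, so by covariance the
measured coefficient is
\beq
b^e_\nu=b^e_\nu(\Lambda)-\frac{3\alpha^2}{4\pi^2}\sum_\ell I_\ell\,b^\ell_\nu ,
\qquad I_\ell=\int_0^{\Lambda^2}\frac{dQ^2}{Q^2}\,f_\ell(Q^2)\,W(Q),
\label{be}
\eeq
where
\beq
W=\frac{8}{3\pi}\int_0^\pi d\chi\,\sin^2\!\chi
\left(1-\tfrac13\sin^2\!\chi\right)\frac{Q^2}{Q^2+4m_e^2\cos^2\!\chi}.
\eeq

The weight obeys $Q^2/(Q^2+4m_e^2)\le W\le1$. Concavity of the integrand of
Eq.\ (\ref{f}) in $x(1-x)$ gives $f_\ell\le Q^2/(Q^2+6m^2)$. Setting $W=1$
thus changes $I_\ell$ by at most
\beq
\frac{4m_e^2}{6m^2-4m_e^2}\ln\frac{3m^2}{2m_e^2}<2\times10^{-4}.
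\eeq
To this accuracy,
\beq
I_\ell=\int_0^1dx\,\ln\left(1+\frac{\Lambda^2}{M^2}\right)
=\beta\ln\frac{\beta+1}{\beta-1}-2,\qquad
\beta=\sqrt{1+\frac{4m^2}{\Lambda^2}} .
\eeq
For large $\Lambda$ this tends to $\ln(\Lambda^2/m^2)-2$. The logarithm in
Eq.\ (\ref{be}) agrees in sign and size with the known anomalous dimension
of the axial current \cite{adler,egp}.

At $\Lambda=10$ GeV we have $I_\mu=7.10$ and $I_\tau=1.73$, so that
\beq
b^e_\nu=b^e_\nu(\Lambda)-2.87\times10^{-5}\,b^\mu_\nu
-7.0\times10^{-6}\,b^\tau_\nu .
\label{benum}
\eeq
In case (A), Eq.\ (\ref{pend}) then gives
\beq
|b^\mu_{X,Y}|\le5.3\times10^{-27}\GeV,\qquad
|b^\tau_{X,Y}|\le2.2\times10^{-26}\GeV,
\eeq
along with the other entries in Table \ref{tab}. The integrand of $I_\ell$
is positive, so in QED any larger cutoff strengthens these bounds.

Well below the weak scale, the main weak correction is $Z$ exchange between
the electron and the loop. It adds $G_Fm^2/(4\sqrt2\pi^2)$ to the
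coefficient $3\alpha^2/4\pi^2$ of the logarithm \cite{alp}. This is an
increase of 0.06\% for the muon and 16\% for the tau, and we omit it.
A cutoff above the weak scale would require the full electroweak running.

One can also remove the divergence by choosing $b^\tau_\nu=-b^\mu_\nu$,
an instance of the anomaly cancellation discussed in Ref.\ \cite{ck}. This
does not remove the signal. Since $f_\mu>f_\tau$, the difference
$I_\mu-I_\tau$ increases from 5.37 at 10 GeV to
$\ln(m_\tau^2/m_\mu^2)=5.64$ at infinite cutoff. With $b^e_\nu(\Lambda)=0$,
the $X$ and $Y$ components of both vectors are then below
$7\times10^{-27}$ GeV.

\subsection*{Muon Experiments}

Table \ref{tab} compares the results with earlier limits. The gain for the
equatorial muon components is about a thousand in case (B) and several
thousand in case (A). For $b^\mu_Z$ it is about seventy in case (A).

\begin{table}[ht]
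\centering
\begin{tabular}{lccc}
\hline
Coefficient & Earlier & Pendulum, case (A) & $^3$He, case (B)\\
\hline
$b^\mu_X,\ b^\mu_Y$ & $2\times10^{-23}$ & $5.3\times10^{-27}$ & $2\times10^{-26}$\\
$b^\mu_Z$ & $1.1\times10^{-23}$ & $1.6\times10^{-25}$ & --\\
$b^\mu_{\rm CMB}$ & $2\times10^{-20}$ & $4.2\times10^{-24}$ & --\\
$b^\tau_X,\ b^\tau_Y$ & $\sim10^{-10}$ & $2.2\times10^{-26}$ & $2\times10^{-21}$\\
$b^\tau_Z$ & $\sim10^{-10}$ & $6.3\times10^{-25}$ & --\\
$b^\tau_{\rm CMB}$ & $\sim10^{-10}$ & $1.8\times10^{-23}$ & --\\
\hline
\end{tabular}
\caption{Bounds in GeV, taking one coefficient at a time. Laboratory inputs
are at about $1\sigma$. The earlier entry for $b^\mu_Z$ is the uncertainty
in Eq.\ (\ref{old}). That for $b^\mu_{\rm CMB}$ is the muonium limit divided
by the Sun's equatorial speed, $1.2\times10^{-3}$, relative to the microwave
background. The earlier tau entries are the overall scale (\ref{oldtau}).}
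\label{tab}
\end{table}

Sidereal tests in a storage ring measure
$\check b_J=b_J/\gamma+m_\mu d_{J0}+\frac12\epsilon_{JKL}H_{KL}$ for
positive muons, with $\gamma=29.3$ \cite{bkl}. The Brookhaven limit
$\check b_\perp<1.4\times10^{-24}$ GeV at 95\% confidence \cite{bnl} thus
means $b^\mu_\perp<4\times10^{-23}$ GeV. Even the sensitivity of $10^{-25}$
GeV projected in Ref.\ \cite{bluhm} would reach only $3\times10^{-24}$ GeV
in $b^\mu_\perp$, two orders of magnitude above Eq.\ (\ref{main}).

The direct and indirect tests are exposed to different cancellations.
A direct sidereal test can miss $b^\mu$ if it is offset by $d^\mu$ or
$H^\mu$. Those coefficients are absent from Eqs.\ (\ref{bhe}) and
(\ref{benum}), which involve other species instead. A value of $b^\mu_\perp$
at the muonium limit remains possible only if it is cancelled to about one
part in $10^3$ in each of these two equations.

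\section*{SUMMARY AND CONCLUSIONS}

Virtual leptons make existing spin experiments with ordinary matter
sensitive to CPT violation in the second and third generations. If the
other coefficients vanish in the high-energy lagrangian, the torsion
pendulum bounds $b^\mu_X$ and $b^\mu_Y$ at $5\times10^{-27}$ GeV. If instead
they vanish for free light particles, a finite neutron-proton potential
survives, and $^3$He gives $2\times10^{-26}$ GeV in the principal $S$-state
approximation. Either way the muon limit improves by at least three orders
of magnitude, and the tau limit by more than ten. The method does not
improve the electron or nucleon bounds. Experiments with real muons remain
necessary for $d^\mu$ and $H^\mu$, and for excluding cancellations between
species.

\end{document}
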